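\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsthm,amssymb,amsmath,enumitem,mathtools}
\usepackage[british]{babel}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{conjecture}[definition]{Conjecture}
\newtheorem{claim}{Claim}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}

\title[Closures and degree sequences in digraphs]{Closures and degree sequences forcing Hamilton cycles in digraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A theorem of Bondy and Chv\'atal says that an $n$-vertex graph is Hamiltonian if it can be made complete by repeatedly joining two vertices whose degrees sum to at least $n$.
This contains the theorems of Dirac, Ore, P\'osa and Chv\'atal.
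We prove a version for digraphs: if an $n$-vertex digraph can be made complete by repeatedly adding arcs $xy$ with $d^+(x)+d^-(y)\ge n+C\log^6 n$, then it has a directed Hamilton cycle.
This holds even though a single step of the process can turn a non-Hamiltonian digraph into a Hamiltonian one.
The statement is false without an error term.

As a consequence, the directed analogues of the theorems of P\'osa and Chv\'atal proposed by Nash-Williams hold up to a polylogarithmic additive error.
This improves on an error of $o(n)$ due to K\"uhn, Osthus and Treglown, and on a polynomial error due to Lo and Patel.
\end{abstract}

\maketitle

\section{Introduction}

The classical sufficient conditions for Hamiltonicity form a hierarchy.
Dirac~\cite{Dirac} showed that minimum degree $n/2$ forces a Hamilton cycle in a graph on $n\ge3$ vertices.
P\'osa~\cite{Posa62} allowed almost half of the vertices to have smaller degree, and Chv\'atal~\cite{Chvatal} found the weakest monotone condition on the degree sequence which suffices.
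At the top is the closure theorem of Bondy and Chv\'atal~\cite{BC}.
They observed that joining two vertices whose degrees sum to at least $n$ does not affect Hamiltonicity, and that each of the earlier conditions allows one to repeat this until the graph is complete.

Much effort has gone into carrying this hierarchy over to other settings.
For subgraphs of sparse random graphs, Lee and Sudakov~\cite{LS} obtained an analogue of Dirac's theorem.
Condon, Espuny D\'iaz, Kim, K\"uhn and Osthus~\cite{CEKKO} obtained one of P\'osa's theorem, and proposed a Chv\'atal-type condition in which the indices are shifted.
A shift of this kind had been used earlier for digraphs, where the problem is about fifty years old.
This is the setting of the present paper.

Ghouila-Houri~\cite{GH} proved that an $n$-vertex digraph is Hamiltonian if all its in- and outdegrees are at least $n/2$, and Woodall~\cite{Woodall} showed that it is enough to have $d^+(x)+d^-(y)\ge n$ for every missing arc $xy$.
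Write $d_1^+\le\ldots\le d_n^+$ and $d_1^-\le\ldots\le d_n^-$ for the out- and indegree sequences.
Nash-Williams conjectured a directed version of P\'osa's theorem in the 1960s~\cite{NW69}, and a directed version of Chv\'atal's theorem in 1975~\cite{NW75}.
The latter asserts that a strongly connected digraph is Hamiltonian if, for all $i<n/2$,
\[
\bigl(d_i^+\ge i+1\ \text{ or }\ d^-_{n-i}\ge n-i\bigr)\qquad\text{and}\qquad\bigl(d_i^-\ge i+1\ \text{ or }\ d^+_{n-i}\ge n-i\bigr).
\]
K\"uhn, Osthus and Treglown~\cite{KOT} proved this with an error of $o(n)$ in the degrees and indices, in the paper which introduced robust outexpanders.
Christofides, Keevash, K\"uhn and Osthus~\cite{CKKO} showed that the bounds $i+o(n)$ in that result may be capped at $n/2$.
Lo and Patel~\cite{LP} reduced the error to $O(n^{26/27})$.
See~\cite{KOsurvey} for further background.

We go to the top of the hierarchy and prove a directed closure theorem, with an error which is only polylogarithmic.
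To state it, we need the following definition.

\begin{definition}[Closable digraphs]\label{def:closable}
An $n$-vertex digraph $D$ is \emph{$K$-closable} if its missing arcs can be added one at a time in such a way that, just before an arc $xy$ is added, the current digraph satisfies
\[
d^+(x)+d^-(y)\ge n+K.
\]
\end{definition}

Our main result is the following.

\begin{theorem}\label{thm:closure}
There exists $C>0$ such that every $(C\log^6 n)$-closable digraph on $n\ge2$ vertices is Hamiltonian.
\end{theorem}

In contrast to the undirected case, Theorem~\ref{thm:closure} does not come from a statement about a single step.
Indeed, take a directed path $v_1\ldots v_n$ and add all arcs $v_jv_i$ with $j>i$ except for $v_nv_1$.
Any path from $v_1$ to $v_n$ visits every vertex, so this digraph is not Hamiltonian.
It becomes Hamiltonian when $v_nv_1$ is added, and yet $d^+(v_n)+d^-(v_1)=2n-4$.

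From Theorem~\ref{thm:closure} we deduce that the conjectures of Nash-Williams hold up to a polylogarithmic error.
As in~\cite{KOT}, we in fact obtain cycles of all lengths.

\begin{theorem}\label{thm:chvatal}
There exists $C>0$ such that the following holds for all integers $n\ge3$ and $k$ with $C\log^6n\le k<n/2$.
Let $D$ be an $n$-vertex digraph such that, for all $1\le i<n/2$,
\begin{equation}\label{eq:chvatal}
\bigl(d_i^+\ge i+k\ \text{ or }\ d^-_{n-i-k}\ge n-i\bigr)\qquad\text{and}\qquad\bigl(d_i^-\ge i+k\ \text{ or }\ d^+_{n-i-k}\ge n-i\bigr).
\end{equation}
Then $D$ contains a cycle of every length from $2$ to $n$.
In particular, this is the case if $d_i^+,d_i^-\ge i+k$ for all $i<n/2$.
\end{theorem}

The examples in~\cite[Section~2]{KOT} show that only the error term $k$ in \eqref{eq:chvatal} can be improved.
In Theorem~\ref{thm:closure} some error term is necessary, so the literal analogue of the undirected statement is false.

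\begin{proposition}\label{prop:example}
For every $n\ge5$ there is a $0$-closable digraph on $n$ vertices which is not Hamiltonian.
\end{proposition}

We do not settle the exact conjectures of Nash-Williams, nor do we obtain the cap at $n/2$ from~\cite{CKKO}.
We have not tried to optimise the power of the logarithm, and we believe that it can be removed.

\begin{conjecture}
There exists a constant $K$ such that every $K$-closable digraph on at least two vertices is Hamiltonian.
\end{conjecture}

The results of~\cite{KOT,LP} are proved by showing that the degree conditions imply robust expansion.
With an error as small as ours, a set of linear size may have only polylogarithmically many more outneighbours than elements, and the diameter may be almost linear.
We therefore argue differently.
We first find $O(\log n)$ dense pairs, of very different sizes, outside which the digraph does expand.
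In Section~\ref{sec:paths} we start from a cycle factor and remove its cycles in order of length, at the price of $O(\log^3n)$ paths with ends in the dense pairs.
The key point is that the closure process supplies at most $n^2$ inequalities which control all cuts at once, and that these survive, up to a constant factor, when the arcs of the cycle factor are sampled at random.
In Section~\ref{sec:absorber} we build an absorber of polylogarithmic size which joins any such collection of paths into a Hamilton cycle.

Several ideas are borrowed from earlier work.
The absorbing method was developed by R\"odl, Ruci\'nski and Szemer\'edi~\cite{RRS}, and Lo and Patel~\cite{LP} combined it with cycle factors that have no short cycles.
The trees in Section~\ref{sec:absorber} play a role similar to that of the robustly matchable graphs of Montgomery~\cite{Mont}.
Lemma~\ref{lem:rotate} uses a directed form of P\'osa's rotations~\cite{Posa76}, and the auxiliary digraph in Lemma~\ref{lem:many} is a version of the `shifted' digraph of~\cite{CKKO}.

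\section{Preliminaries}

\subsection{Notation}

Logarithms are natural, and $[t]\coloneqq\{1,\ldots,t\}$.
Digraphs have no loops or parallel arcs, but may contain both $xy$ and $yx$.
Paths and cycles in digraphs are directed.
A \emph{missing arc} is an ordered pair of distinct vertices which is not an arc.

Given a digraph $D$ with vertex set $V$, we let $G$ be the bipartite graph with classes $V^+\coloneqq\{v^+:v\in V\}$ and $V^-\coloneqq\{v^-:v\in V\}$ which has an edge $u^+v^-$ for each arc $uv$ of $D$.
We call $u$ the \emph{tail} and $v$ the \emph{head} of this edge.
We refer to the elements of $V$ as \emph{vertices} and to those of $V(G)$ as \emph{copies}; thus $v^+$ is the \emph{out-copy} and $v^-$ is the \emph{in-copy} of $v$.
For a copy $a$, we write $\bar a$ for the other copy of the same vertex and $d(a)$ for the degree of $a$ in $G$.

A matching $M$ in $G$ corresponds to a partition of $V$ into paths (possibly single vertices) and cycles of $D$.
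We call these the \emph{paths and cycles of $M$}.
An out-copy is uncovered by $M$ precisely when its vertex ends a path, and an in-copy is uncovered precisely when its vertex starts one.
We write $V(M)$ for the set of covered copies and $M(a)$ for the partner of $a\in V(M)$.
Reversing all arcs of $D$ preserves closability and exchanges the two kinds of copies.
We use this symmetry freely.

\subsection{Tools}

We use the following Chernoff bounds (see~\cite[Theorems~2.1 and~2.8 and Corollary~2.4]{JLR}).

\begin{lemma}\label{lem:chernoff}
Let $X$ be a sum of independent Bernoulli random variables and let $\mu\coloneqq\mathbb E[X]$.
Then $\mathbb P[X\le\mu/2]\le e^{-\mu/8}$, and $\mathbb P[X\ge x]\le e^{-x}$ for all $x\ge7\mu$.
\end{lemma}

Let $A$ and $B$ be sets of size $m$ in different classes of a bipartite graph.
We call $(A,B)$ an \emph{$(\eps,\rho)$-dense pair of order $m$} if each element of either set has at least $\rho m$ neighbours in the other, and $e(A',B')\ge\rho|A'||B'|$ whenever $A'\subseteq A$ and $B'\subseteq B$ have size at least $\eps m$.
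The next lemma is a standard consequence of Szemer\'edi's regularity lemma (see~\cite{KS}).
One takes a sufficiently regular pair of density at least $2\rho$ and deletes equally many elements from both sides, including the few of small degree.

\begin{lemma}\label{lem:dense}
For all $0<\eps,\rho<1$ there exists $0<\gamma<1$ such that every bipartite graph with two classes of size $s\ge1$ and at least $4\rho s^2$ edges contains an $(\eps,\rho)$-dense pair of order at least $\gamma s$.
\end{lemma}

We also need the usual greedy embedding into such pairs.

\begin{lemma}\label{lem:embed}
Let $\eps\le\rho^4/6$ and let $(A,B)$ be an $(\eps,\rho)$-dense pair of order $m$ in $G$.
Let $F$ be a bipartite graph with $\Delta(F)\le4$, and let $Z\subseteq V$ satisfy $|Z|+|V(F)|\le\eps m$.
Suppose that some elements of $V(F)$, at pairwise distance at least $3$, have been mapped injectively into $A\cup B$, respecting the bipartition, and that their images are copies of vertices in $Z$.
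Then this map extends to an embedding of $F$ into $G[A,B]$ in which the remaining images are copies of distinct vertices of $V\setminus Z$.
\end{lemma}

\begin{proof}
We embed the remaining elements in turn.
For each unembedded $w$, its \emph{candidates} are the copies on the appropriate side of the pair which are adjacent to the images of all embedded neighbours of $w$.
We ensure that $w$ has at least $\rho^jm$ candidates whenever it has $j$ embedded neighbours.
At the start $j\le1$, so this follows from the degree condition.

When we come to embed $u$, it has at least $\rho^4m\ge6\eps m$ candidates.
For each unembedded neighbour $w$ of $u$, fewer than $\eps m$ of them are adjacent to less than a $\rho$-fraction of the candidates of $w$.
At most $\eps m$ of them are copies of vertices which lie in $Z$ or have been used.
Hence a suitable candidate remains.
\end{proof}

\subsection{Properties of closable digraphs}

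Let $D$ be a $K$-closable digraph on $n$ vertices, and fix an order of its missing arcs as in Definition~\ref{def:closable}.
For each missing arc $xy$, let $O_{xy}$ be the outneighbourhood of $x$ and $I_{xy}$ the inneighbourhood of $y$ just before $xy$ is added.
Thus
\begin{equation}\label{eq:sum}
|O_{xy}|+|I_{xy}|\ge n+K.
\end{equation}
If $S,T\subseteq V$ and $xy$ is the first missing arc with $x\in S$ and $y\in T$, then
\begin{equation}\label{eq:first}
O_{xy}\cap T=N_D^+(x)\cap T\qquad\text{and}\qquad I_{xy}\cap S=N_D^-(y)\cap S.
\end{equation}
Using the same order, we also see that
\begin{equation}\label{eq:delete}
D-Z\text{ is $(K-|Z|)$-closable for every }Z\subsetneq V.
\end{equation}

\begin{proposition}\label{prop:basic}
Let $1\le K\le n-2$ and let $D$ be a $K$-closable digraph on $n$ vertices.
Then the following hold.
\begin{enumerate}[label=\textup{(\roman*)}]
\item\label{b:degree} Every copy has degree at least $K$.
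\item\label{b:hall} If $S,T\subseteq V$ are non-empty and $D$ has no arc from $S$ to $T$, then $|S|+|T|\le n-K$.
\item\label{b:few} For every real $s>0$, each class of $G$ contains at most $6s$ copies of degree at most $s$.
\item\label{b:conn} $G$ is connected.
\end{enumerate}
\end{proposition}

\begin{proof}
\ref{b:degree} If $d^+(x)<n-1$, apply \eqref{eq:sum} and \eqref{eq:first} with $S=\{x\}$ and $T=V$.
This gives $d^+(x)+n\ge n+K$.
Indegrees are symmetric.

\ref{b:hall} If $S$ and $T$ are the same singleton, this holds since $K\le n-2$.
Otherwise there is a missing arc from $S$ to $T$, and the first one gives $n+K\le(n-|T|)+(n-|S|)$.

\ref{b:few} By \ref{b:degree} we may assume that $s\ge1$.
Let $S$ be the set of vertices of outdegree at most $s$, and suppose that $|S|>6s$.
Let $T$ be the set of vertices with at most $|S|/2$ inneighbours in $S$.
Counting the arcs with tail in $S$ gives $|V\setminus T|\le2s$.
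Hence $|T|>4s\ge s+1$, so there is a missing arc from $S$ to $T$.
For the first such arc $xy$, \eqref{eq:first} gives $|O_{xy}|\le3s$ and $|I_{xy}|\le n-|S|/2<n-3s$.
This contradicts \eqref{eq:sum}.

\ref{b:conn} By \ref{b:degree}, each component of $G$ meets both classes.
So if $G$ is disconnected, there are partitions $V=S_1\cup S_2=T_1\cup T_2$ into non-empty sets with no arcs from $S_1$ to $T_2$ or from $S_2$ to $T_1$.
Then \ref{b:hall} gives $2n\le2(n-K)$, a contradiction.
\end{proof}

We now fix the absolute constants
\[
\lambda\coloneqq10^4,\qquad\rho\coloneqq\frac1{192\lambda},\qquad\eps\coloneqq\frac{\rho^4}6,\qquad\eta\coloneqq\frac{\eps\gamma}{4\lambda},
\]
where $\gamma$ is given by Lemma~\ref{lem:dense} for $\eps$ and $\rho$.
\emph{From here until the end of Section~\ref{sec:absorber}, $C$ is a sufficiently large constant, $n$ is sufficiently large in terms of $C$, and $D$ is a $K$-closable digraph on $n$ vertices with $K\coloneqq\lceil C\log^6n\rceil$.}
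The constants hidden by $O(\cdot)$ are absolute.
In particular, they do not depend on $C$.

The next lemma shows that a few dense pairs account for every failure of expansion.

\begin{lemma}\label{lem:anchors}
There are $(\eps,\rho)$-dense pairs $(A_1,B_1),\ldots,(A_t,B_t)$ in $G$, not necessarily disjoint, with $A_i\subseteq V^+$, $B_i\subseteq V^-$ and $1\le t=O(\log n)$, such that each has order at least $2\eta K/\eps$ and the following holds.
Call a copy \emph{anchored} if it lies in one of these pairs.
Then, for every $Y\subseteq V(G)$,
\begin{equation}\label{eq:expand}
\text{at most $|Y|/\lambda$ unanchored copies have at least half of their neighbours in $Y$.}
\end{equation}
\end{lemma}

\begin{proof}
We choose the pairs one at a time.
Suppose that \eqref{eq:expand} fails for the pairs chosen so far.
Then there are a non-empty set $S$ of unanchored copies in one class, and a set $Y$ in the other class with $|Y|\le\lambda|S|$, such that each copy in $S$ has at least half of its neighbours in $Y$.
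Let $s\coloneqq|S|$.
By enlarging $Y$, we may assume that $|Y|\ge s$.

All copies in $S$ have degree at most $2\lambda s$, so $s\ge K/(2\lambda)$ by Proposition~\ref{prop:basic}\ref{b:degree}.
By Proposition~\ref{prop:basic}\ref{b:few}, at least half of them have degree more than $s/12$.
Hence $e(S,Y)\ge s^2/48$, and some $s$-subset of $Y$ sends at least $s^2/(48\lambda)=4\rho s^2$ edges to $S$.
Lemma~\ref{lem:dense} now gives a dense pair of order at least $\gamma s\ge2\eta K/\eps$ with one side in $S$.
We add it to our collection.

Each step with $2^j\le s<2^{j+1}$ anchors at least $\gamma2^j$ new copies of degree at most $\lambda2^{j+2}$.
By Proposition~\ref{prop:basic}\ref{b:few}, there are at most $48\lambda/\gamma$ such steps for each $j$.
So the process stops after $O(\log n)$ steps.
Finally, \eqref{eq:expand} with $Y=V(G)$ shows that $t\ge1$.
\end{proof}

We fix these pairs for Sections~\ref{sec:paths} and~\ref{sec:absorber}.

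\section{Covering closable digraphs with few paths}\label{sec:paths}

The aim of this section is to prove the following lemma.
Later, $X$ will be the set of copies used by the absorber.

\begin{lemma}\label{lem:cover}
There is a positive integer $r=O(\log^3n)$ with the following property.
Let $X\subseteq V(G)$ satisfy $|X\cap V^+|=|X\cap V^-|\le\eta K$.
Then $G-X$ has a matching with no cycles which leaves at most $r$ copies of each class of $G-X$ uncovered, all of them anchored.
\end{lemma}

We start from a perfect matching of $G-X$ and deal with its cycles one scale at a time.
Fix an integer $\ell\ge2$.
Call a cycle \emph{short} if its length is less than
\[
\ell'\coloneqq\ell+\lceil\ell/1000\rceil\le2\ell,
\]
and call a copy \emph{heavy} if its degree is at least $200\ell$.
By Proposition~\ref{prop:basic}\ref{b:few}, all but at most $1200\ell$ copies in each class are heavy.
We first show that a heavy end of a path can be traded for an anchored one without creating short cycles.

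\begin{lemma}\label{lem:rotate}
Let $M$ be a matching in $G$ with $|M|\ge n-K/4$, and let $a\notin V(M)$ be heavy and unanchored.
Then there are an anchored copy $a'\in V(M)$ and a matching $M'$ with $V(M')=(V(M)\cup\{a\})\setminus\{a'\}$ such that every short cycle of $M'$ is a cycle of $M$.
\end{lemma}

\begin{proof}
By symmetry we may assume that $a\in V^+$.
We form a list of covered out-copies as follows.
Start with all the anchored ones.
Then, for as long as possible, append an unlisted covered out-copy which has at least $3\ell$ neighbours whose partners are already listed.

Let $W$ be the set of covered out-copies which are never listed, and consider $x\in W$ with $d(x)\ge12\ell$.
At most $K/4\le d(x)/4$ neighbours of $x$ are uncovered, and fewer than $3\ell\le d(x)/4$ have listed partners.
So at least half of them lie in $M(W)$.
Proposition~\ref{prop:basic}\ref{b:few} and \eqref{eq:expand} now give $|W|\le72\ell+|W|/\lambda$, whence $|W|\le80\ell$.
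It follows that $a$ has at least $3d(a)/4-80\ell\ge3\ell$ neighbours with listed partners.
Append $a$ to the end of the list.

Start with $x\coloneqq a$ and repeat the following step while $x$ is unanchored.
Let $P$ be the path of the current matching which ends at the vertex of $x$.
Choose a neighbour $y$ of $x$ such that $M(y)$ is listed before $x$ and $y$ is not a copy of one of the last $2\ell$ vertices of $P$.
Replace the edge $M(y)y$ by $xy$, and continue with $M(y)$ in place of $x$.

Since $x$ moves strictly towards the start of the list, the edge $M(y)y$ is still present when it is needed, and the process ends at an anchored copy $a'$.
A step creates a cycle only if the vertex of $y$ lies on $P$, and then this cycle has length more than $2\ell$.
\end{proof}

We say that a matching $M'$ is a \emph{$q$-reduction} of $M$ if $V(M')\subseteq V(M)$, $|M'|\ge|M|-q$, all copies in $V(M)\setminus V(M')$ are anchored, and every short cycle of $M'$ is a cycle of $M$.
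The next lemma removes one short cycle at the price of one path.

\begin{lemma}\label{lem:one}
Let $M$ be a matching in $G$ with $|M|\ge n-K/8$, and let $Q$ be a short cycle of $M$ of length at least $\ell$.
Then $M$ has a $1$-reduction of which $Q$ is not a cycle.
\end{lemma}

\begin{proof}
Let $Y$ consist of all copies of the vertices of $Q$, together with the partners of all covered copies which are not heavy.
Thus $Y$ has at most $1202\ell$ elements in each class.
Call a copy \emph{bad} if its degree is at most $\ell/100$, or if it is unanchored and has at least half of its neighbours in $Y$.
By Proposition~\ref{prop:basic}\ref{b:few} and \eqref{eq:expand}, each class contains at most $6\ell/100+1202\ell/\lambda<\ell/2$ bad copies.
So some edge $xy\in M$ on $Q$, with $x\in V^+$ and $y\in V^-$, has no bad end.

Call the copies in $V(M)\setminus Y$ \emph{usable}.
Their partners are heavy, and every unanchored copy $a$ which is not bad has at least $d(a)/4$ usable neighbours.
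Delete $xy$, so that $Q$ becomes a path.
If $x$ is unanchored, choose a usable neighbour $y_1$ of $x$ and replace $M(y_1)y_1$ by $xy_1$.
This creates no cycle, because the vertex of $y_1$ is not on $Q$.

Suppose next that $y$ is unanchored.
Let $R$ be the set of its usable neighbours whose edges in $M$ are still present.
Then $|R|\ge d(y)/4-1\ge d(y)/8\ge\ell/800$.
Let $P$ be the current path starting at the vertex of $y$, and note that $P$ begins with all the vertices of $Q$.
If possible, choose $x_2\in R$ whose vertex is not on $P$.
Otherwise, choose the element $x_2\in R$ whose vertex comes last on $P$.
Replace $x_2M(x_2)$ by $x_2y$.
In the first case no cycle is created.
In the second, the new cycle has length at least $|V(Q)|+|R|\ge\ell'$, so it is not short.

Exactly two copies in $V(M)$ are now uncovered, and each of them is anchored or heavy.
We finish by applying Lemma~\ref{lem:rotate} to those which are unanchored.
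\end{proof}

Lemma~\ref{lem:one} is too expensive when there are many short cycles.
In that case we remove a constant fraction of them at once.
This is the main step of the proof.

\begin{lemma}\label{lem:many}
Let $M$ be a matching in $G$ with $|M|\ge n-K/8$, all of whose cycles have length at least $\ell$.
Suppose that $M$ has exactly $m\ge8000\log n$ short cycles, and let $q\coloneqq\lceil20\log n\rceil$.
Then $M$ has a $q$-reduction with at most $(1-10^{-6})m$ short cycles.
\end{lemma}

\begin{proof}
For each missing arc $xy$ of $D$, let
\begin{align*}
F^0_{xy}&\coloneqq\{u^+v^-\in M:u\notin I_{xy}\text{ and }v\notin O_{xy}\},\\
F^2_{xy}&\coloneqq\{u^+v^-\in M:u\in I_{xy}\text{ and }v\in O_{xy}\}.
\end{align*}
All but $n-|M|$ vertices are tails of edges of $M$, and the same is true for heads.
So \eqref{eq:sum} gives
\begin{equation}\label{eq:F0F2}
|F^2_{xy}|-|F^0_{xy}|\ge|O_{xy}|+|I_{xy}|-2(n-|M|)-|M|\ge K-(n-|M|)\ge0.
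\end{equation}
Let $\mathcal F$ consist of all the sets $F^0_{xy}$ and $F^2_{xy}$, together with the set of all edges of $M$ on short cycles.
Then $|\mathcal F|\le2n^2$.

Call two distinct edges of $M$ \emph{close} if they lie on the same path or cycle of $M$ and one of them occurs fewer than $2\ell$ steps after the other.
Each edge is close to fewer than $4\ell$ others.

\begin{claim}\label{cl:sample}
There is a set $U\subseteq M$ such that no two edges of $U$ are close, all copies in $V(U)$ are heavy, and every $F\in\mathcal F$ satisfies
\begin{equation}\label{eq:sample}
\frac{|F|}{300\ell}-13\log n\le|F\cap U|\le\frac{|F|}{\ell}+3\log n.
\end{equation}
\end{claim}

\begin{proof}
Call an edge of $M$ \emph{eligible} if both its ends are heavy.
All but at most $2400\ell$ edges are eligible.
Select each edge of $M$ independently with probability $1/(8\ell)$, and let $U$ be the set of selected eligible edges which are close to no other selected edge.
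Each eligible edge lies in $U$ with probability at least $1/(16\ell)$.

Fix $F\in\mathcal F$.
By Lemma~\ref{lem:chernoff}, applied to the number of selected edges in $F$, the upper bound in \eqref{eq:sample} fails with probability at most $n^{-3}$.

For the lower bound, divide each path and cycle of $M$ into intervals of $2\ell$ consecutive edges and at most one shorter interval.
Each interval contains at most one edge of $F\cap U$.
Whether it contains one depends only on the selections in that interval and in the two intervals on either side.
We may therefore colour the intervals with nine colours so that, within each colour class, these events are mutually independent.
Some colour class contains at least $(|F|-2400\ell)/9$ eligible edges of $F$.
The number of edges of $F\cap U$ in this class is a sum of independent Bernoulli random variables with mean $\mu\ge|F|/(144\ell)-17$.
With probability at least $1-n^{-3}$ this number is at least $\mu/2-12\log n$: this is trivial if $\mu\le24\log n$, and otherwise it follows from Lemma~\ref{lem:chernoff}.
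This gives the lower bound in \eqref{eq:sample}.
A union bound over $\mathcal F$ proves the claim.
\end{proof}

Fix such a set $U$.
By \eqref{eq:F0F2} and \eqref{eq:sample}, every missing arc $xy$ satisfies
\begin{equation}\label{eq:sampled}
|F^0_{xy}\cap U|\le300|F^2_{xy}\cap U|+4000\log n.
\end{equation}
Let $H$ be the digraph on $U$ with an arc from $e$ to $f$ whenever $e\ne f$ and $D$ has an arc from the tail of $e$ to the head of $f$.
The inequalities \eqref{eq:sampled} control all the cuts of $H$.

\begin{claim}\label{cl:cuts}
If $S,T\subseteq U$ and $H$ has no arc from $S$ to $T$, then
\[
|S\cap T|\le300\bigl(|U\setminus(S\cup T)|+q\bigr).
\]
\end{claim}

\begin{proof}
We may assume that $|S\cap T|\ge3$.
Let $S'$ be the set of tails of edges in $S$, and let $T'$ be the set of heads of edges in $T$.
The only arcs of $D$ from $S'$ to $T'$ are those given by the edges in $S\cap T$.
As $|T'|\ge3$, there is a missing arc from $S'$ to $T'$.
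Let $xy$ be the first one, where $x$ is the tail of $e\in S$ and $y$ is the head of $f\in T$.
By \eqref{eq:first}, no edge of $T\setminus\{e\}$ has its head in $O_{xy}$, and no edge of $S\setminus\{f\}$ has its tail in $I_{xy}$.
Hence
\[
(S\cap T)\setminus\{e,f\}\subseteq F^0_{xy}\cap U\qquad\text{and}\qquad(F^2_{xy}\cap U)\setminus\{e,f\}\subseteq U\setminus(S\cup T).
\]
The claim now follows from \eqref{eq:sampled}.
\end{proof}

Let $U_0$ be the set of edges of $U$ on short cycles.
These edges lie on distinct cycles, since any two edges of a short cycle are close.
By \eqref{eq:sample}, we have $|U_0|\ge m/300-13\log n\ge m/600$.

Consider the network with a source, a sink, and two nodes $e'$ and $e''$ for each $e\in U$.
It has arcs of capacity $1$ from the source to each $e'$ and from each $e''$ to the sink, an arc $e'f''$ of infinite capacity for each arc $ef$ of $H$, and an arc $e'e''$ of capacity $1-1/300$ for each $e\in U$.
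Given a cut of finite capacity, let $S$ be the set of all $e$ with $e'$ on the side of the source, and let $T$ be the set of all $f$ with $f''$ on the side of the sink.
Then $H$ has no arc from $S$ to $T$.
By Claim~\ref{cl:cuts}, the capacity of the cut is
\[
|U\setminus S|+|U\setminus T|+\Bigl(1-\frac1{300}\Bigr)|S\cap T|=|U|+|U\setminus(S\cup T)|-\frac{|S\cap T|}{300}\ge|U|-q.
\]
So there is a flow of value $\max\{|U|-q,0\}$.
It sends at most $(1-1/300)|U_0|$ units in total through the arcs $e'e''$ with $e\in U_0$.
Now raise all capacities $1-1/300$ to $1$.
By the integrality theorem for minimum cost flows, there is an integral flow of the same value which avoids $e'e''$ for at least $|U_0|/300\ge10^{-6}m$ edges $e\in U_0$.

For each arc $e'f''$ used by this flow (allowing $e=f$), take the edge of $G$ joining the out-copy in $e$ to the in-copy in $f$.
These edges form a matching $J$ with $V(J)\subseteq V(U)$.
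Let $M_1\coloneqq(M\setminus U)\cup J$.
Then $|M_1|\ge|M|-q$, and at least $10^{-6}m$ short cycles of $M$ are not cycles of $M_1$.

Consider a cycle of $M_1$ which is not a cycle of $M$.
It contains an edge of $J\setminus M$.
Deleting its edges in $J$ leaves paths, each of which runs along $M$ from the head of some $f\in U$ to the tail of the next edge $e\in U$.
Such a path has at least $2\ell$ vertices if $e\ne f$, as $e$ and $f$ are not close.
It has at least $\ell$ vertices if $e=f$, as it then spans a cycle of $M$.
If there is only one path, then $e\ne f$.
In all cases the cycle has length at least $2\ell$, so it is not short.

Finally, all copies in $V(M)\setminus V(M_1)$ are heavy.
Applying Lemma~\ref{lem:rotate} in turn to those which are unanchored gives the required $q$-reduction.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:cover}]
The graph $G-X$ has a perfect matching.
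Indeed, otherwise Hall's theorem gives non-empty sets $S,T\subseteq V$ with no arc from $S$ to $T$ and $|S|+|T|>n-\eta K$, contradicting Proposition~\ref{prop:basic}\ref{b:hall}.
All cycles of this matching have length at least $2$.

Suppose that all cycles of the current matching have length at least $\ell$.
After $O(\log n)$ applications of Lemma~\ref{lem:many}, fewer than $8000\log n$ short cycles remain.
We remove these using Lemma~\ref{lem:one}.
Now all cycles have length at least $\ell'\ge1.001\ell$, and the matching has lost $O(\log^2n)$ edges.

After $O(\log n)$ such stages there are no cycles left.
In total we lose at most $r=O(\log^3n)$ edges, where $r$ depends only on $n$, and every copy which ends up uncovered in $G-X$ is anchored.
Since $\eta K+r\le K/8$, the hypothesis $|M|\ge n-K/8$ holds at every application.
\end{proof}

\section{An absorber of polylogarithmic size}\label{sec:absorber}

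Let $r$ be as in Lemma~\ref{lem:cover}.
In this section we prove the following.

\begin{lemma}\label{lem:absorber}
There is a set $X\subseteq V(G)$ with $|X\cap V^+|=|X\cap V^-|\le\eta K$ which has the following property.
If $G-X$ has a matching with no cycles which leaves at most $r$ copies of each class of $G-X$ uncovered, all of them anchored, then $D$ is Hamiltonian.
\end{lemma}

The absorber has two parts.
A collection of trees allows us to extend the given matching to a perfect matching of $G$.
The second part ensures that all vertices of these trees can be placed on a single cycle.

We begin by finding short connections to the dense pairs.
Let $L\coloneqq\lceil\log n\rceil$.
Consider a sequence $a_0,\ldots,a_k$ of copies of distinct vertices, where $0\le k\le L$ and $a_k$ is anchored.
We call it a \emph{$G$-route} if $a_j$ is adjacent to $a_{j+1}$ for all $j<k$, and a \emph{$D$-route} if $a_j$ is adjacent to $\bar a_{j+1}$ for all $j<k$.
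In both cases it is a route \emph{from $a_0$} with \emph{end} $a_k$.
Thus a $G$-route is a path in $G$.
A $D$-route from $v^+$ with end $u^+$ gives a path in $D$ from $v$ to $u$, and a $D$-route from $v^-$ with end $u^-$ gives a path in $D$ from $u$ to $v$.

\begin{lemma}\label{lem:route}
Let $Z\subseteq V$ with $|Z|\le K/4$.
From every copy $a_0$ there are a $G$-route and a $D$-route in which no copy other than $a_0$ belongs to a vertex of $Z$.
\end{lemma}

\begin{proof}
Let $\varphi(b)\coloneqq b$ in the case of $G$-routes, and $\varphi(b)\coloneqq\bar b$ in the case of $D$-routes.
Let $W_0$ be the set of unanchored copies.
Given $W_j$, let $W_{j+1}$ be the set of unanchored copies at least half of whose neighbours $b$ satisfy $\varphi(b)\in W_j$.
By induction these sets are nested.
By \eqref{eq:expand} we have $|W_{j+1}|\le|W_j|/\lambda$, so $W_L=\varnothing$.

A copy in $W_j\setminus W_{j+1}$ has more than $K/2$ neighbours $b$ with $\varphi(b)\notin W_j$.
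As $|Z|+L<K/2$, we can move to such a copy $\varphi(b)$ while avoiding $Z$ and the vertices visited so far.
After at most $L$ moves we leave $W_0$.
\end{proof}

Call a set $Z\subseteq V$ \emph{small} if $|Z|\le\eta K$.
By Lemma~\ref{lem:anchors}, if $Z$ is small and $m$ is the order of any of our dense pairs, then $|Z|\le\eps m/2$.
In particular, Lemma~\ref{lem:embed} applies whenever $Z$ is small and $|V(F)|\le\eta K$.

Let $i,j\in[t]$ be distinct.
A \emph{$G$-link} between $i$ and $j$ is a path in $G$ which consists of copies of distinct vertices and has one end in $A_i\cup B_i$ and the other in $A_j\cup B_j$.
A \emph{$D$-link} between $i$ and $j$ is a path in $D$ from a vertex $u$ to a vertex $v$ such that $u^-\in B_i$ and $v^+\in A_j$, or the same with $i$ and $j$ exchanged.
We call $u^-$ and $v^+$ its \emph{ends}.
For either kind of link, we regard one end as \emph{assigned} to $i$ and the other as assigned to $j$.

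\begin{lemma}\label{lem:link}
Let $Z\subseteq V$ with $|Z|\le\eta K/2$.
Then there are $t-1$ $G$-links, each of length at most $2L+1$, which use pairwise disjoint subsets of $V\setminus Z$ and whose pairs of indices form a spanning tree on $[t]$.
The same holds for $D$-links.
\end{lemma}

\begin{proof}
We choose the links one at a time, adding their vertices to $Z$.
They use $O(\log^2n)$ vertices in total, so $Z$ remains small.
It therefore suffices, given a small set $Z$ and a partition of $[t]$ into non-empty sets $I_1$ and $I_2$, to find one link between $I_1$ and $I_2$ which avoids $Z$.
Let $G'$ be the bipartite graph of $D-Z$.
It is connected, by \eqref{eq:delete} and Proposition~\ref{prop:basic}\ref{b:conn}.

Fix one of the two kinds of route.
Say that a copy $a\in V(G')$ \emph{leads to $I_h$} if, for every set $Z'$ of at most $L+1$ vertices not containing the vertex of $a$, some route from $a$ avoids $Z\cup Z'$ and ends in a pair with index in $I_h$.
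Every $a\in V(G')$ leads to $I_1$ or to $I_2$.
Otherwise, adding the two offending sets $Z'$ to $Z$ would contradict Lemma~\ref{lem:route}.
Moreover, each pair has a copy in $V(G')$, and this copy leads to the part containing the index of the pair.
So both possibilities occur.

For $G$-links, it follows from the connectivity of $G'$ that there is an edge $ab$ of $G'$ such that $a$ leads to $I_1$ and $b$ leads to $I_2$.
Choose a $G$-route from $a$ to a pair indexed by $I_1$ which avoids $Z$ and the vertex of $b$.
Then choose a $G$-route from $b$ to a pair indexed by $I_2$ which avoids $Z$ and all vertices of the first route.
Together with $ab$, these form the required link.

For $D$-links, label each $a\in V(G')$ with the parts to which $\bar a$ leads.
By connectivity, there is an edge $u^+v^-$ of $G'$ such that $u^-$ and $v^+$ lead to different parts.
Choose vertex-disjoint $D$-routes from $u^-$ and $v^+$ as before.
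They give a path ending at $u$ and a path starting at $v$, and the arc $uv$ joins these into the required link.
\end{proof}

An \emph{in-tree} is a tree $T\subseteq G$ in which every out-copy has degree exactly $2$, and such that every anchored out-copy of $G$ has a $G$-neighbour in $V(T)$.
If we root $T$ at any in-copy $b$ and match each out-copy with its unique child, we obtain a perfect matching of $T-b$.
We define \emph{out-trees} by exchanging the two kinds of copies.

\begin{lemma}\label{lem:tree}
Let $Z\subseteq V$ with $|Z|\le\eta K/2$.
Then there is an in-tree which consists of copies of $O(\log^2n)$ distinct vertices of $V\setminus Z$ and contains an anchored in-copy.
The symmetric statement holds for out-trees.
\end{lemma}

\begin{proof}
Throughout the construction we use only new vertices outside $Z$.
We use $O(\log^2n)$ vertices in total, so the set of vertices to be avoided is always small.

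Take $t-1$ $G$-links as in Lemma~\ref{lem:link}.
If an end assigned to $i$ lies in $A_i$, extend the link by one edge into $B_i$.
Now all ends assigned to $i$ lie in $B_i$.

Next, for each $i\in[t]$, every copy in $A_i$ is adjacent to at least $\rho|B_i|/2$ available copies in $B_i$.
By repeatedly choosing an available copy in $B_i$ which is adjacent to at least a $\rho/2$-fraction of the undominated part of $A_i$, we obtain a set $Y_i\subseteq B_i$ of size $O(\log n)$ such that every copy in $A_i$ has a neighbour in $Y_i$.

Finally, for each $i\in[t]$, use Lemma~\ref{lem:embed} to find a path in $G[A_i,B_i]$ through all copies in $Y_i$ and all ends assigned to $i$.
We place these prescribed copies four steps apart, with the first and last at the ends of the path.
The union of these $t$ paths and the links is a tree in which every out-copy has degree $2$.
It contains all the sets $Y_i$, so it is as required.
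\end{proof}

The last ingredient is a gadget which merges cycles.
A \emph{chain} is a graph with disjoint classes $C_0,\ldots,C_k$ of sizes $1,2,2,\ldots,2,1$, whose edges are all the pairs between consecutive classes.
It is bipartite, has maximum degree at most $4$, and has a perfect matching.
Each of its perfect matchings has exactly one edge between $C_{j-1}$ and $C_j$ for every $j\in[k]$.

\begin{proof}[Proof of Lemma~\ref{lem:absorber}]
We carry out the following steps in order.
\begin{enumerate}[label=(\arabic*)]
\item Use Lemma~\ref{lem:tree} to choose in-trees $T_1^-,\ldots,T_r^-$ and out-trees $T_1^+,\ldots,T_r^+$ which together contain at most one copy of each vertex.
\item For every copy $a$ in one of these trees, use Lemma~\ref{lem:route} to choose a $D$-route from $\bar a$ whose other vertices are new.
Assign its end to the index of a pair containing it.
\item Use Lemma~\ref{lem:link} to choose $t-1$ $D$-links on new vertices which form a spanning tree on $[t]$.
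\item For each $i\in[t]$, use Lemma~\ref{lem:embed} to find a chain $F_i\subseteq G[A_i,B_i]$ which contains all the ends assigned to $i$ in steps (2) and (3), and otherwise consists of copies of new vertices.
To do so, place these ends in classes of the appropriate parity, three or four classes apart.
\end{enumerate}
Steps (1) and (4) use $O(r\log^2n)$ vertices, step (2) uses $O(r\log^3n)=O(\log^6n)$, and step (3) uses $O(\log^2n)$.
As $C$ is large, the total is at most $\eta K/2$.
This justifies all the above applications.

Let $P$ be the matching in $G$ given by the arcs of the paths in steps (2) and (3).
The trees, the set $V(P)$ and the chains are pairwise disjoint as sets of copies.
Indeed, the arcs of the path given by a $D$-route from $\bar a$ use all copies of its vertices except for $a$ and the end of the route, and the arcs of a $D$-link use all copies of its vertices except for its two ends.
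Let $X$ be the set of all copies in the trees, in $V(P)$ and in the chains.
Each in-tree has one more in-copy than it has out-copies, and the reverse holds for out-trees.
Hence $|X\cap V^+|=|X\cap V^-|\le\eta K$.

Now let $N$ be a matching in $G-X$ as in the statement.
Let $x_1,\ldots,x_s\in V^+$ and $y_1,\ldots,y_s\in V^-$ be the copies of $G-X$ which it leaves uncovered, where $s\le r$.
For $j\le s$, match $x_j$ with a neighbour in $T_j^-$ and $y_j$ with a neighbour in $T_j^+$.
For $s<j\le r$, match an anchored out-copy of $T_j^+$ with a neighbour in $T_j^-$.
We have used exactly one in-copy from each in-tree and one out-copy from each out-tree, so the rest of each tree has a perfect matching.
Adding these matchings, $N$, $P$ and a perfect matching of each chain, we obtain a perfect matching $M$ of $G$.
Choose the matchings of the chains so that $M$ has as few cycles as possible.

We claim that, for each $i$, all edges of $M$ in $F_i$ lie on one cycle.
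If not, some class of $F_i$ consists of two copies whose edges in $M$ lie on different cycles.
These two copies have the same neighbourhood in $F_i$, so we may exchange their partners.
This merges the two cycles, contradicting the choice of $M$.

Let $Q_i$ be the cycle containing the edges of $M$ in $F_i$.
It passes through every vertex with a copy in $F_i$.
Since $P\subseteq M$, the links from step (3) show that $Q_1=\ldots=Q_t$.
For the same reason, the routes from step (2) show that this cycle contains every vertex with a copy in one of the trees.
Thus $Q_1$ contains every vertex with a copy in $X$.
Every edge of $M\setminus N$ meets $X$, so any other cycle of $M$ would be a cycle of $N$.
As $N$ has no cycles, $Q_1$ is a Hamilton cycle of $D$.
\end{proof}

\section{Closures and degree sequences}

We can now put the pieces together.

\begin{proof}[Proof of Theorem~\ref{thm:closure}]
Let $C$ and then $n_0$ be large enough for Sections~\ref{sec:paths} and~\ref{sec:absorber}.
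If $n\ge n_0$, let $X$ be the set given by Lemma~\ref{lem:absorber}.
Lemma~\ref{lem:cover} provides a matching in $G-X$ of the kind required there, so $D$ is Hamiltonian.

This remains true if we increase $C$, since that only strengthens the hypothesis.
We may therefore assume that $C\log^62\ge n_0$.
Then a $(C\log^6n)$-closable digraph with $2\le n<n_0$ has no missing arcs, so it is Hamiltonian too.
\end{proof}

The deduction of Theorem~\ref{thm:chvatal} follows the undirected argument of Bondy and Chv\'atal~\cite{BC}.
We obtain the shorter cycles as in~\cite{KOT}, where the final step is credited to Alon and Gutin.

\begin{proof}[Proof of Theorem~\ref{thm:chvatal}]
We first show that $D$ is $(k-1)$-closable.
Add missing arcs $xy$ with $d^+(x)+d^-(y)\ge n+k-1$ for as long as possible.
The resulting digraph $D^*$ still satisfies \eqref{eq:chvatal}.
Suppose that it is not complete, and choose a missing arc $xy$ for which $a+b$ is largest, where $a\coloneqq d_{D^*}^+(x)$ and $b\coloneqq d_{D^*}^-(y)$.
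Then $a+b\le n+k-2$, and by symmetry we may assume that $a\le b$.
By the choice of $xy$, the digraph $D^*$ has at least $n-1-b$ vertices of outdegree at most $a$, and at least $n-1-a$ vertices of indegree at most $b$.

Let $i\coloneqq\min\{n-1-b,\lceil n/2\rceil-1\}$, so that $1\le i<n/2$.
If $i=n-1-b$, then $a\le i+k-1$.
Otherwise $a\le b\le i$, and the same bound holds.
Hence $n-i-k\le n-1-a$, and in $D^*$ we have
\[
d_i^+\le a<i+k\qquad\text{and}\qquad d^-_{n-i-k}\le b<n-i.
\]
This contradicts \eqref{eq:chvatal}, so $D$ is $(k-1)$-closable.

Next, we show that $D$ has a vertex $v$ with $d^+(v)+d^-(v)\ge n$.
Suppose not.
For each $i\in[n]$, some vertex has outdegree at least $d_i^+$ and indegree at least $d^-_{n+1-i}$, so
\begin{equation}\label{eq:total}
d_i^++d^-_{n+1-i}\le n-1.
\end{equation}
If $i<n/2$ and $d_i^+\ge i$, then \eqref{eq:total} gives $d^-_{n-i-k}<n-i$, so $d_i^+\ge i+k$ by \eqref{eq:chvatal}.
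We have $d_1^+\ge1$ by Proposition~\ref{prop:basic}\ref{b:degree}, so induction gives $d_i^+\ge i+k$ for all $i<n/2$.
The same holds for indegrees, which contradicts \eqref{eq:total} for $i=\lceil n/2\rceil-1$.

By \eqref{eq:delete}, $D-v$ is $(k-2)$-closable.
So, if $C$ is large enough, Theorem~\ref{thm:closure} gives a Hamilton cycle $u_1\ldots u_{n-1}$ of $D-v$, with indices taken modulo $n-1$.
Let $2\le s\le n$.
Since $d^+(v)+d^-(v)>n-1$, there is some $j$ for which both $vu_j$ and $u_{j+s-2}v$ are arcs.
Then $vu_j\ldots u_{j+s-2}v$ is a cycle of length $s$.
\end{proof}

It remains to show that the error term in Theorem~\ref{thm:closure} cannot be omitted.
The digraph below satisfies Woodall's condition with $n-1$ in place of $n$, so it is one of the exceptional digraphs classified by Zhang, Zhang and Wen~\cite{ZZW}.

\begin{proof}[Proof of Proposition~\ref{prop:example}]
Let $W$ be a set of $n-4$ vertices.
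Take the complete digraph on $W\cup\{u,v\}$, and add two vertices $x$ and $y$ together with the arcs $xy$, $yx$, $ux$, $xv$, $vy$ and $yu$.
A Hamilton cycle using $xy$ would contain the cycle $uxyu$, one using $yx$ would contain $vyxv$, and one using neither would contain $uxvyu$.
As $W\ne\varnothing$, the digraph is not Hamiltonian.

The in- and outdegrees are $2$ at $x$ and $y$, $n-2$ at $u$ and $v$, and $n-3$ on $W$.
So we may add the arcs $xu$, $yv$, $vx$ and $uy$, each with degree sum at least $n$.
Now $x$ and $y$ have in- and outdegree $3$, and we may add all arcs between $\{x,y\}$ and $W$.
The resulting digraph is complete.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BC} J.~A. Bondy and V.~Chv\'atal, A method in graph theory, \emph{Discrete Math.} 15 (1976), 111--135.

\bibitem{CKKO} D.~Christofides, P.~Keevash, D.~K\"uhn and D.~Osthus, A semiexact degree condition for Hamilton cycles in digraphs, \emph{SIAM J. Discrete Math.} 24 (2010), 709--756.

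\bibitem{Chvatal} V.~Chv\'atal, On Hamilton's ideals, \emph{J. Combin. Theory Ser. B} 12 (1972), 163--168.

\bibitem{CEKKO} P.~Condon, A.~Espuny D\'iaz, J.~Kim, D.~K\"uhn and D.~Osthus, Resilient degree sequences with respect to Hamilton cycles and matchings in random graphs, \emph{Electron. J. Combin.} 26 (2019), P4.54.

\bibitem{Dirac} G.~A. Dirac, Some theorems on abstract graphs, \emph{Proc. London Math. Soc.} (3) 2 (1952), 69--81.

\bibitem{GH} A.~Ghouila-Houri, Une condition suffisante d'existence d'un circuit hamiltonien, \emph{C. R. Acad. Sci. Paris} 251 (1960), 495--497.

\bibitem{JLR} S.~Janson, T.~\L uczak and A.~Ruci\'nski, \emph{Random Graphs}, Wiley, 2000.

\bibitem{KS} J.~Koml\'os and M.~Simonovits, Szemer\'edi's regularity lemma and its applications in graph theory, in \emph{Combinatorics, Paul Erd\H os is Eighty}, Vol.~2, J\'anos Bolyai Math. Soc., 1996, 295--352.

\bibitem{KOsurvey} D.~K\"uhn and D.~Osthus, A survey on Hamilton cycles in directed graphs, \emph{European J. Combin.} 33 (2012), 750--766.

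\bibitem{KOT} D.~K\"uhn, D.~Osthus and A.~Treglown, Hamiltonian degree sequences in digraphs, \emph{J. Combin. Theory Ser. B} 100 (2010), 367--380.

\bibitem{LS} C.~Lee and B.~Sudakov, Dirac's theorem for random graphs, \emph{Random Structures Algorithms} 41 (2012), 293--305.

\bibitem{LP} A.~Lo and V.~Patel, Hamilton cycles in sparse robustly expanding digraphs, \emph{Electron. J. Combin.} 25 (2018), P3.44; arXiv:1507.04472.

\bibitem{Mont} R.~Montgomery, Spanning trees in random graphs, \emph{Adv. Math.} 356 (2019), 106793.

\bibitem{NW69} C.~St.~J.~A. Nash-Williams, Hamiltonian circuits in graphs and digraphs, in \emph{The Many Facets of Graph Theory}, Lecture Notes in Math. 110, Springer, 1969, 237--243.

\bibitem{NW75} C.~St.~J.~A. Nash-Williams, Hamiltonian circuits, in \emph{Studies in Graph Theory, Part II}, MAA Studies in Math. 12, 1975, 301--360.

\bibitem{Posa62} L.~P\'osa, A theorem concerning Hamilton lines, \emph{Magyar Tud. Akad. Mat. Kutat\'o Int. K\"ozl.} 7 (1962), 225--226.

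\bibitem{Posa76} L.~P\'osa, Hamiltonian circuits in random graphs, \emph{Discrete Math.} 14 (1976), 359--364.

\bibitem{RRS} V.~R\"odl, A.~Ruci\'nski and E.~Szemer\'edi, A Dirac-type theorem for $3$-uniform hypergraphs, \emph{Combin. Probab. Comput.} 15 (2006), 229--251.

\bibitem{Woodall} D.~R. Woodall, Sufficient conditions for circuits in graphs, \emph{Proc. London Math. Soc.} (3) 24 (1972), 739--755.

\bibitem{ZZW} Z.-B. Zhang, X.~Zhang and X.~Wen, Directed Hamilton cycles in digraphs and matching alternating Hamilton cycles in bipartite graphs, \emph{SIAM J. Discrete Math.} 27 (2013), 274--289; arXiv:1710.07206.

\end{thebibliography}

\end{document}
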